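\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\p{\partial}
\newcommand\J{\mathbf{J}}
\newcommand\OO{\mathcal{O}}
\newcommand\UU{\mathcal{U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Invariant divisors and their weights via flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov and Schneider proved that a polynomial divisor on a jet space, invariant under a Lie algebra of point vector fields, determines an equivariant line bundle on the space of 1-jets. We give a simpler proof, which needs no formula for prolonged vector fields and no estimate of degrees. The weight is the time derivative of a ratio of two defining functions of the divisor, and such a ratio is constant on fibers because it has neither zeros nor poles.

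The same argument applies to affine bundles and to contact transformations. For affine bundles, an example shows that the original statement needs a proviso when the Lie algebra contains vertical fields. We also give short direct proofs of the two remaining main theorems of their paper, on the reduced Picard group and on transversality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on weights}

A function $f$ is a relative invariant of a Lie algebra $\g$ of vector fields if $X(f)=\lambda(X)f$ for all $X\in\g$. Once the weight $\lambda$ is known, finding $f$ is a linear problem, so one wants to know which weights can occur. The local theory for regular actions is due to Fels and Olver \cite{FO}, see also \cite{O}.

Kruglikov and Schneider \cite{KS} made the theory global, with divisors in place of functions and equivariant line bundles in place of weights. Their main application is that the weight of a polynomial relative differential invariant of any order lives on the space of 1-jets. In \cite{KS2} they extended this to rational invariants on algebraic differential equations.

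Classical invariant theory has a similar statement with a one-line proof. If a linear map $\varphi$ preserves the divisor of a polynomial $f$, then $\varphi^*f/f$ has no zeros or poles and is therefore constant, cf.\ \cite[\S4]{SK} and \cite[\S3]{PV}. In \cite{KS} this cancellation is used for transition functions, while weights are handled by a separate count of degrees. We show that the classical argument handles both.

\subsection{The global setup}

We use the definitions of \cite{KS} and the numbering of its arXiv version, but none of its results. Manifolds, vector fields and bundles are holomorphic, flows have complex time, and Lie algebras may have infinite dimension.

Let $\g$ be a Lie algebra of vector fields on $M$. For an open set $U\subset M$, let $Z(U)$ be the group of linear maps $\lambda\colon\g\to\OO(U)$ satisfying
\begin{equation}\label{eq:cocycle}
X(\lambda(Y))-Y(\lambda(X))=\lambda([X,Y]).
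\end{equation}
Every $\mu\in\OO^\times(U)$ gives an element $\dlog\mu\colon X\mapsto X(\mu)/\mu$ of $Z(U)$. For an open cover $\UU=\{U_\alpha\}$ and $\mu\in\prod_\alpha\OO^\times(U_\alpha)$ we write $\delta\mu=\{\mu_\alpha/\mu_\beta\}$ and $\dlog\mu=\{\dlog\mu_\alpha\}$.

A \emph{$\g$-equivariant line bundle} is given on a cover by a pair $(g,\lambda)$, where $g_{\alpha\beta}\in\OO^\times(U_\alpha\cap U_\beta)$, $\lambda_\alpha\in Z(U_\alpha)$ and
\begin{equation}\label{eq:pair}
g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma},\qquad
\lambda_\alpha-\lambda_\beta=\dlog g_{\alpha\beta}.
\end{equation}
The bundle has fiber coordinates $u_\alpha=g_{\alpha\beta}u_\beta$, and $X\in\g$ lifts to $\hat X=X+\lambda_\alpha(X)\,u_\alpha\p_{u_\alpha}$. The lifted algebra is denoted by $\g^\lambda$.

The group $\Pic_\g(M)$ consists of such pairs modulo the pairs $(\delta\mu,\dlog\mu)$, in the direct limit over refinements. The multiplier group $\mathfrak M_\g(M)$ consists, in the same limit, of collections of classes $[\lambda_\alpha]\in Z(U_\alpha)/\dlog\OO^\times(U_\alpha)$ that agree on overlaps. Keeping one entry of the pair defines homomorphisms
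\[
\Phi_1\colon\Pic_\g(M)\to\Pic(M),\qquad \Phi_2\colon\Pic_\g(M)\to\mathfrak M_\g(M).
\]
The image of $\varpi=\Phi_1\times\Phi_2$ is called the reduced Picard group.

A divisor $D=\{f_\alpha\}$, given by meromorphic functions with $f_\alpha/f_\beta\in\OO^\times(U_\alpha\cap U_\beta)$, is \emph{$\g$-invariant} if all functions $\lambda_\alpha(X)=X(f_\alpha)/f_\alpha$ are holomorphic. The collection $\lambda$ is its \emph{weight}. The pair $(g,\lambda)=(\delta f,\dlog f)$ satisfies \eqref{eq:cocycle} and \eqref{eq:pair} away from the zeros and poles, hence everywhere. Its class $([D],\g^\lambda)\in\Pic_\g(M)$ does not change when the $f_\alpha$ are multiplied by nowhere vanishing holomorphic functions.

\subsection{Overview of the results}

The following are Theorems 1--4 of \cite{KS}, with a correction in the third. The last one is the main result.

\begin{theorem}\label{Th1}
The group $T_\g(M)=\ker\varpi$ is the group of locally trivial lifts of $\g$ to $M\times\C$ modulo the globally trivial ones. With all three kernels taken in $\prod_\alpha\OO^\times(U_\alpha)$,
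\begin{equation}\label{eq:T}
T_\g(M)\simeq\varinjlim_{\UU}\ \frac{\ker(\dlog\circ\,\delta)}{\ker\delta\cdot\ker\dlog}.
\end{equation}
\end{theorem}

\begin{theorem}\label{Th2}
For a $\g$-invariant divisor $D$ of weight $\lambda$, the lift $\g^\lambda$ is transversal: its generic orbits in $[D]$ project biholomorphically onto $\g$-orbits.
\end{theorem}

\begin{theorem}\label{Th3}
Let $\h$ be a Lie algebra of projectable vector fields preserving an affine bundle $\pi\colon E\to M$, and put $\g=d\pi(\h)$. Let $D$ be an $\h$-invariant divisor of weight $\lambda$ that is polynomial on the fibers. Then $([D],\h^\lambda)$ is the pullback of a line bundle $L\to M$ with an action of $\h$.

Moreover, $L\in\Phi_1(\Pic_\g(M))$ if $\lambda$ vanishes on the kernel of $d\pi\colon\h\to\g$, in particular if this map is injective. The same is true if this map has a Lie algebra section.
\end{theorem}

In \cite{KS} the conclusion $L\in\Phi_1(\Pic_\g(M))$ is stated with no condition on $d\pi$. In that generality it is false, as we show in Section \ref{sect:example}. The issue does not arise in the next theorem, where $\J^k$ denotes the space of $k$-jets of submanifolds, or of sections of a bundle.

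\begin{theorem}\label{Th4}
Let $\g$ be a Lie algebra of vector fields on $\J^0$ and let $0<k\le\infty$. Let $D$ be a $\g^{(k)}$-invariant divisor on $\J^k$ that is polynomial on the fibers of $\pi_{k,1}\colon\J^k\to\J^1$. Then $[D]$, together with its lift of $\g^{(k)}$, is the pullback of a $\g^{(1)}$-equivariant line bundle $L\to\J^1$. In particular, $[D]=\pi_{k,1}^*L$ with $L\in\Phi_1(\Pic_{\g^{(1)}}(\J^1))$.
\end{theorem}

The proof of Theorem \ref{Th4} goes as follows. Let $f$ be a polynomial defining function of $D$, and let $\varphi_t$ be the flow of $X\in\g^{(k)}$. Then $\varphi_t^*f$ is another polynomial defining function. So $\Lambda_t=\varphi_t^*f/f$ is constant on fibers, for the same reason as the transition functions are. Hence so is the weight $\lambda(X)=\p_t\Lambda_t|_{t=0}$.

This replaces the recursive formula for prolonged vector fields, the weighted degree and the estimate for $X(f)/f$ in \cite[\S3.2]{KS}. The only remaining fact about jets is that point transformations act polynomially on fibers, and this is already needed to define polynomial divisors. The relation between $\Lambda_t$ and $\lambda$ is standard, cf.\ \cite[\S2.5]{KS}. Our contribution is to apply the cancellation argument before differentiating in $t$.

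Theorems \ref{Th1} and \ref{Th2} are proved in Section \ref{sect:bundles} as Propositions \ref{prop:T} and \ref{prop:transversal}. Theorems \ref{Th3} and \ref{Th4} are two cases of Proposition \ref{prop:descent}, and their proofs do not depend on these two propositions. The other variants of Theorem \ref{Th4} in \cite{KS}, two of which are given there without proof, are collected in Proposition \ref{prop:variants}.

\section{Equivariant line bundles and invariant divisors}\label{sect:bundles}

\subsection{Bundles with trivial reduction}

A lift of $\g$ to $M\times\C$ is an element of $Z(M)$, and it is globally trivial if it lies in $\dlog\OO^\times(M)$. Let $Z_0\subset Z(M)$ be the group of locally trivial lifts, that is, of those locally equal to some $\dlog\mu$. The kernel of $\varpi$ can be read off from the definitions, in the way familiar for line bundles with connection, cf.\ \cite{HL}.

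\begin{prop}\label{prop:T}
The map $\iota\colon\lambda\mapsto[(1,\lambda)]$ induces an isomorphism $Z_0/\dlog\OO^\times(M)\simeq\ker\varpi$, and this group is given by \eqref{eq:T}.
\end{prop}

\begin{proof}
A class in $\ker\Phi_1$ has a representative with $g=1$, and then the $\lambda_\alpha$ glue by \eqref{eq:pair}. Thus $\ker\Phi_1=\iota(Z(M))$. Next, $\Phi_2(\iota\lambda)=0$ means that $\lambda=\dlog\mu$ on some cover, that is, $\lambda\in Z_0$. Finally, $\iota\lambda=0$ means that in addition $\mu$ can be chosen with $\delta\mu=1$, that is, $\lambda\in\dlog\OO^\times(M)$. This proves the first claim.

A collection $\mu$ lies in $\ker(\dlog\circ\,\delta)$ exactly when the $\dlog\mu_\alpha$ glue to an element of $Z_0$. Every element of $Z_0$ arises in this way from some cover. It equals $\dlog\nu$ with $\nu\in\OO^\times(M)=\ker\delta$ exactly when $\mu/\nu\in\ker\dlog$. So the quotients in \eqref{eq:T} embed in $Z_0/\dlog\OO^\times(M)$, compatibly with refinement, and they exhaust it.
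\end{proof}

\subsection{Flows and transversality}

The flow of a vector field changes a defining function of an invariant divisor by a nowhere vanishing factor.

\begin{lemma}\label{lem:flow}
Let $X(f)=af$ on an open set $W$, with $f$ meromorphic and $a$ holomorphic. Suppose that for $|t|<\varepsilon$ the flow $\varphi_t$ of $X$ is defined on an open set $W'$ and maps it into $W$. Then on $W'$
\[
\varphi_t^*f=\Lambda_t f,\qquad\text{where}\quad \Lambda_t=\exp\int_0^t\varphi_s^*a\,ds .
\]
In particular, $\Lambda_t\in\OO^\times(W')$ and $\p_t\Lambda_t|_{t=0}=a$.
\end{lemma}

\begin{proof}
Both $\varphi_t^*f$ and $\Lambda_tf$ solve the equation $\p_tF=(\varphi_t^*a)F$ with $F|_{t=0}=f$. So they agree near every point $(0,z)$ such that $f$ is holomorphic at $z$. Being meromorphic in $(t,z)$, they agree everywhere.
\end{proof}

Let $D=\{f_\alpha\}$ be a $\g$-invariant divisor of weight $\lambda$, and let $M^\circ$ be the complement of its zeros and poles. As in \cite{FO,KS}, we use the invariant $u_\alpha/f_\alpha$. Taking it as a fiber coordinate displays the orbits and gives Theorem \ref{Th2}.

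\begin{prop}\label{prop:transversal}
The set $M^\circ$ is a union of $\g$-orbits. There is a trivialization $[D]|_{M^\circ}\simeq M^\circ\times\C$ in which the $\g^\lambda$-orbits are the sets $N\times\{c\}$, where $N$ is a $\g$-orbit and $c\in\C$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:flow}, local flows preserve $M^\circ$ and its complement. Over $M^\circ$ the functions $u_\alpha/f_\alpha$ agree on overlaps and define a fiber coordinate $v$. Since $\hat X(v)=\lambda_\alpha(X)v-\lambda_\alpha(X)v=0$, in this trivialization $\hat X=(X,0)$.
\end{proof}

\section{Polynomial divisors on affine and jet bundles}

\subsection{Descent to the base}

Let $\rho\colon Y\to B$ be a bundle with fiber $\C^N$ whose transition maps are polynomial on each fiber. A holomorphic function on $\rho^{-1}(U)$ is \emph{polynomial} if it is so on each fiber, and \emph{basic} if it is constant on each fiber. A \emph{rational} function is a quotient of two polynomial functions, neither of which vanishes on a nonempty open set. A divisor on $Y$ is polynomial, or rational, if it has defining functions of that kind on the sets $\rho^{-1}(U_\alpha)$, for some open cover $\{U_\alpha\}$ of $B$.

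\begin{lemma}\label{lem:unit}
If $f$ and $\tilde f$ are rational on $\rho^{-1}(U)$ and $\tilde f=\mu f$ with $\mu\in\OO^\times(\rho^{-1}(U))$, then $\mu$ is basic.
\end{lemma}

\begin{proof}
After clearing denominators we may assume that $f$ and $\tilde f$ are polynomial. Take a point $z$ with $f(z)\neq0$ and a line through $z$ in its fiber $\C^N$. On this line $f$ and $\tilde f$ are polynomials in one variable with the same roots and multiplicities, so $\mu$ is constant on it. Hence $\mu$ is constant on the fiber through $z$. Such fibers are dense, and the claim follows by continuity.
\end{proof}

\begin{definition}
A projectable vector field on $Y$ has a \emph{polynomial flow} if every point of $B$ has a neighborhood $V$ such that, for small $|t|$, the flow $\varphi_t$ is defined on all of $\rho^{-1}(V)$ and maps fibers to fibers polynomially.
\end{definition}

\begin{prop}\label{prop:descent}
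Let $\h$ be a Lie algebra of vector fields on $Y$ with polynomial flows, and let $D$ be an $\h$-invariant divisor with rational defining functions $f_\alpha$. Then the transition functions $g_{\alpha\beta}=f_\alpha/f_\beta$ and the weights $\lambda_\alpha(X)$ are basic. Consequently, $([D],\h^\lambda)$ is the pullback of a line bundle $L\to B$ on which $\h$ acts by
\[
X\mapsto d\rho(X)+\lambda_\alpha(X)\,u_\alpha\p_{u_\alpha}.
\]
\end{prop}

\begin{proof}
The functions $g_{\alpha\beta}$ are basic by Lemma \ref{lem:unit}.

Let $X\in\h$ have flow $\varphi_t$. Over a small neighborhood of a point of $U_\alpha$, and for small $|t|$, the function $\varphi_t^*f_\alpha$ is rational, and it equals $\Lambda_tf_\alpha$ by Lemma \ref{lem:flow}. By Lemma \ref{lem:unit} again, every $\Lambda_t$ is basic. Hence so is $\lambda_\alpha(X)=\p_t\Lambda_t|_{t=0}$.

The identities \eqref{eq:cocycle} and \eqref{eq:pair} pass to $B$, because $\rho^*$ is injective on functions and intertwines $d\rho(X)$ with $X$.
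\end{proof}

By Lemma \ref{lem:unit}, other rational defining functions differ from the $f_\alpha$ by basic factors. So $L$ and its action depend, up to isomorphism, only on $D$.

\subsection{Affine bundles}

A projectable vector field preserving an affine bundle has the local form
\[
X=a^i(x)\p_{x^i}+\bigl(b^j(x)+c^j_l(x)u^l\bigr)\p_{u^j}.
\]

\begin{proof}[Proof of Theorem \ref{Th3}]
Along an integral curve $x(t)$ of $d\pi(X)$, the equation for $u(t)$ is linear inhomogeneous. Its solutions exist on the same time disc as $x(t)$ and are affine in $u(0)$. So $X$ has a polynomial flow, and Proposition \ref{prop:descent} gives the first claim.

If $\lambda$ vanishes on the kernel of $d\pi\colon\h\to\g$, then the action on $L$ factors through $\g$. If $s\colon\g\to\h$ is a Lie algebra section, then $(g,\lambda\circ s)$ is a $\g$-equivariant structure on $L$.
\end{proof}

\subsection{Jet bundles}

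Let $\J^k=J^k(E,m)$ be the space of $k$-jets of submanifolds of codimension $m$ in $E$. Local coordinates on $E$, split as $(x^i,y^j)$ with $1\le j\le m$, define a chart of $\J^1$ consisting of the jets of graphs $y=y(x)$. Over this chart the derivatives $y^j_\sigma$ with $2\le|\sigma|\le k$ are fiber coordinates for $\pi_{k,1}$. We write $D_l$ for the total derivative with respect to $x^l$.

A local biholomorphism of $E$ acts on all jets at points of its domain. The prolongation $X^{(k)}$ of a vector field is, by definition, the generator of the prolonged flow. The next fact is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:jets}
The prolongation of a local biholomorphism of $E$ is polynomial on the fibers of $\pi_{k,1}$.
\end{lemma}

\begin{proof}
Denote the pullbacks of the target coordinates by $\tilde x^i,\tilde y^j_\sigma$, and let $W\subset\J^1$ be an open set on which both charts apply. The $\tilde y^j_i$ are functions on $W$. So is the matrix $(D_l\tilde x^i)$, and it is invertible because $x$ and $\tilde x$ are both coordinates on the submanifold. The chain rule
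\[
D_l\tilde y^j_\sigma=\sum_i(D_l\tilde x^i)\,\tilde y^j_{\sigma i}
\]
therefore expresses $\tilde y^j_{\sigma i}$ as an $\OO(W)$-linear combination of the $D_l\tilde y^j_\sigma$. The ring $\OO(W)[y^j_\sigma:|\sigma|\ge2]$ is stable under total derivatives, so by induction it contains every $\tilde y^j_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4}]
Let $k<\infty$. Applied to changes of coordinates, Lemma \ref{lem:jets} says that $\pi_{k,1}$ has polynomial transition maps. Applied to the flow of $X\in\g$, it says that $X^{(k)}$ has a polynomial flow. Now use Proposition \ref{prop:descent}, noting that $d\pi_{k,1}\colon\g^{(k)}\to\g^{(1)}$ is an isomorphism. Jets of sections of a bundle form the preimage of an open subset of $J^1(E,m)$, so they are covered as well.

For $k=\infty$, each $f_\alpha$ has finite order, and prolonged vector fields do not raise the order. Thus each $g_{\alpha\beta}$ and each $\lambda_\alpha(X)$ is a function on a finite jet space, where it is basic by the same argument.
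\end{proof}

Other classes of transformations only change the base of the descent.

\begin{prop}\label{prop:variants}
In each of the following cases, the equivariant line bundle of an invariant rational divisor is the pullback of a line bundle on the base with an action of $\g$:
\begin{enumerate}
\item $J^k\pi\to E$, for projectable fields on a fiber bundle $\pi\colon E\to M$;
\item $J^k(E,1)\to J^2(E,1)$, $k\ge2$, for contact fields on $J^1(E,1)$;
\item $J^k\pi\to M$, for projectable fields preserving an affine bundle $\pi\colon E\to M$.
\end{enumerate}
In case {\rm(3)} one can pass from $\g$ to $d\pi(\g)$ under the conditions of Theorem \ref{Th3}.
\end{prop}

\begin{proof}
The proof of Lemma \ref{lem:jets} works over $\J^r$ whenever the new coordinates of order at most $r$ and the matrix $(D_l\tilde x^i)$ are functions on $\J^r$, with the matrix invertible. For fiber-preserving maps this holds with $r=0$, since $\tilde x$ depends only on $x$. For a contact flow it holds with $r=2$, near any given 2-jet and for small $|t|$, since the matrix is the identity at $t=0$. So Proposition \ref{prop:descent} gives (1) and (2).

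In case (3), $J^k\pi\to M$ is itself an affine bundle preserved by $\g^{(k)}$, and the proof of Theorem \ref{Th3} applies. The case $k=\infty$ reduces to finite order as before.
\end{proof}

\subsection{Example: the Heisenberg line bundle}\label{sect:example}

We show that some condition on $d\pi$ is needed in Theorem \ref{Th3}. The bundle below is known from the theory of the tame symbol, see \cite{De} and \cite[\S4.2]{Al}. Let $E$ be the quotient of $\C^3$ by the commuting maps
\[
(x,y,u)\mapsto(x+1,y,e^{2\pi iy}u),\qquad (x,y,u)\mapsto(x,y+1,u).
\]
It is a line bundle over $M=\C^2/\Z^2\simeq(\C^\times)^2$. The fields
\[
X_1=\p_x,\qquad X_2=\p_y+2\pi ix\,u\p_u,\qquad X_3=u\p_u
\]
descend to $E$ and span a Heisenberg algebra $\h$, with $\g=d\pi(\h)=\langle\p_x,\p_y\rangle$.

The zero section $D=\{u=0\}$ is an $\h$-invariant polynomial divisor, and $[D]=\pi^*E$. Restricting to the zero section shows that $[D]\simeq\pi^*L$ forces $L\simeq E$.

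A lift of $\g$ to $E$ would consist of commuting fields $X_1+aX_3$ and $X_2+bX_3$, with $a(x,y)$ and $b(x,y)$ holomorphic and $\Z^2$-periodic. They commute only if $2\pi i+b_x-a_y=0$. Integrating over the real square $[0,1]^2$ gives $2\pi i=0$, a contradiction. Hence $L\notin\Phi_1(\Pic_\g(M))$.

\section{Outlook}

Proposition \ref{prop:descent} shows why weights have low order: the flow is defined on entire fibers and acts on them polynomially. It is not enough for the vector field to be polynomial. For example, $u^2\p_u$ preserves the divisor $\{u=0\}$ with the non-basic weight $u$.

Lemmas \ref{lem:unit} and \ref{lem:jets} also apply to a point transformation that does not belong to a flow. The multipliers of a rational divisor invariant under a pseudogroup of point transformations, connected or not, are therefore functions on $\J^1$.

We have not treated the partial converse to Theorem \ref{Th2} for algebraic actions \cite[\S2.5]{KS}, nor divisors on differential equations \cite{KS2}. For the latter, the step to examine is Lemma \ref{lem:unit}, since the fibers of an equation may carry nonconstant invertible regular functions.

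\end{document}
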